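\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vale}{\mathrm{val}^{\eps}}
\newcommand{\re}[1]{\xrightarrow{#1}}

\title{A short proof of the characterisation of memory\\ in infinite games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casares and Ohlmann (LMCS 2025) proved that an objective has $\eps$-memory at most $\mu$ exactly when it admits monotone universal graphs made of at most $\mu$ well-ordered chains, and that chromatic memory has a similar description. We give a short, self-contained proof, for finite and infinite $\mu$ and for both kinds of memory.

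The universal graph is the forest of all small trees, with its $\eps$-edges contracted and some edges added. One strategy of Eve splits the vertices into $\mu$ classes and provides a choice function on each. Zermelo's enumeration turns these functions into well-orders, and the added edges are those required by monotonicity. No saturation under $\eps$-paths, quotient of a preorder or separate construction for losing trees is needed.
\end{abstract}

\section{Introduction}

\subsection{Context}

Two players, Eve and Adam, push a token forever through a directed graph with coloured edges. Eve wins if the resulting sequence of colours lies in a given objective $W$. The memory of $W$ is the number of states that she needs in order to win every game with objective $W$ that she can win at all. The graphs may have any cardinality.

\paragraph{Positionality and universal graphs.}
Ohlmann~\cite{Ohl23} treated the case of a single state. In the presence of a neutral colour $\eps$, positionality is equivalent to the existence of well-ordered monotone universal graphs. To obtain such graphs he used the \emph{choice game}, played on top of a given graph. At any moment Adam may name a set containing the current vertex, and Eve must then choose a vertex of this set from which the play resumes.

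\paragraph{From positionality to memory.}
Casares and Ohlmann~\cite{CO25a} extended the equivalence to arbitrary bounds on the $\eps$-memory, that is, memory which stays unchanged along $\eps$-edges. The single well-order becomes a family of well-orders, one for each state. They later used this theorem to show that the memory of an $\omega$-regular objective is computable~\cite{CO25b}.

The harder implication goes from memory to structure. The proof in~\cite[Section~3.3]{CO25a} takes a small-memory strategy in the choice game and transforms it three times. It short-cuts Eve's vertices, saturates the edges under $\eps$-paths, and takes the quotient by the resulting preorder, checking each time that the value is preserved. It then adds top vertices to receive the losing trees, in two different ways according to whether the memory is chromatic.

\subsection{Contribution}

We reprove the two main theorems of~\cite{CO25a} in their full generality. Their proofs below rely on no external result.

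\paragraph{From memory to structure.}
We keep the choice game, but we do not turn the strategy into a graph. We use it only to \emph{order the forest that we started from}. Running the strategy down the forest gives every vertex a memory state. In state $m$, Eve's replies form a choice function, so the vertices with state $m$ can be listed by repeatedly asking her to pick one of those that remain. Adam can then force the token from any vertex to any earlier one using two $\eps$-edges. Hence closing the forest under monotonicity creates no behaviour that the strategy did not already have, and this closure is the universal graph.

The order is thus a union of well-orders from the outset. The only preparation is to contract the $\eps$-edges of the forest, after which the $\eps$-edges of the closure are exactly the order. Winning and losing trees go through the same construction, and chromaticity is inherited in one line.

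\paragraph{From structure to memory.}
In~\cite{CO25a} there are two parallel proofs for this direction, one for graphs with small antichains and one for unions of chains. We derive both statements from one lemma, since an antichain meets each chain at most once.

\paragraph{Origin of the ingredients.}
The choice game is from~\cite{Ohl23}, and gathering the winning trees below one root is from~\cite{CO25a}. Folding a strategy along minimal elements goes back to Emerson and Jutla~\cite{EJ91} and Klarlund~\cite{Kla92}; our lemma is a variant of the argument in~\cite{CO25a}. Contraction of $\eps$-edges appears, for another purpose, in~\cite[Proposition~3.5]{CO25a}. The enumeration is Zermelo's~\cite{Zer04}.

The closest earlier argument is due to Sun~\cite[Lemma~4.1]{Sun26}, who applies this enumeration to a positional strategy in a choice game and then takes a monotone closure. That lemma concerns prefix-independent positional objectives over an alphabet of blocks, and involves neither memory nor $\eps$-edges. What we add is the way to obtain the whole memory theorem along these lines: contract, label the forest once, and enumerate each class. Finally, an appendix of~\cite{CO25b} reproves a variant of the structuration lemma of~\cite{CO25a}, for finite memory and graphs without infinite $\eps$-paths. It does not cover the general statement, and our step-by-step comparison above is with~\cite{CO25a} only.

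\section{Preliminaries}

We use the notions of~\cite{CO25a} and work in ZFC. The letter $\mu$ denotes a nonzero cardinal.

\subsection{Graphs and morphisms}

A \emph{$C$-graph} $G$ has a set of vertices $V(G)$ and a set of edges $v \re{c} v'$ with colours $c\in C$; every vertex must have an outgoing edge. Its \emph{size} is $|V(G)|$. A \emph{tree} is a graph with a root from which each vertex is reached by exactly one path. A \emph{forest} is a disjoint union of trees. A \emph{morphism} $\phi\colon G\to H$ is a map on vertices that sends each edge $v\re{c}v'$ to an edge $\phi(v)\re{c}\phi(v')$.

\subsection{Valuations, games, strategies and memory}

\paragraph{Valuations.}
A \emph{valuation} is a map $\val\colon C^\omega\to X$ into a complete linear order. The \emph{value} $\val_G(v)$ of a vertex is the supremum of $\val$ over the labels of infinite paths from $v$. Clearly $\val_G(v)\le\val_H(\phi(v))$ for every morphism $\phi\colon G\to H$. When $X=\{\bot<\top\}$, the valuation is an \emph{objective} and is identified with $W=\val^{-1}(\bot)$. A vertex of value $\bot$ \emph{satisfies} $W$.

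Let $C^\eps=C\sqcup\{\eps\}$. The \emph{$C$-projection} $w_C$ of a word $w\in(C^\eps)^\omega$ is obtained by erasing its $\eps$'s. We put
\[
\vale(w)=\begin{cases}\val(w_C)&\text{if $w_C$ is infinite,}\\ \inf_{w'\in C^\omega}\val(w_Cw')&\text{otherwise,}\end{cases}
\]
and write $W^\eps$ in the case of an objective. Thus $\vale(w)$ depends only on $w_C$, and extending a finite $C$-projection cannot decrease it.

\paragraph{Games and strategies.}
A \emph{game} consists of a graph $G$ whose vertices are shared between Eve and Adam, an initial vertex $v_0$, and a valuation, which Eve tries to minimise. It is an \emph{$\eps$-game} if the colours are $C^\eps$ and the valuation is $\vale$.

A \emph{strategy} is a graph $S$ with a morphism $\pi\colon S\to G$ and a vertex $s_0\in\pi^{-1}(v_0)$, such that Adam's moves lift: if $\pi(s)$ belongs to Adam and $\pi(s)\re{c}v'$, then $s\re{c}s'$ for some $s'\in\pi^{-1}(v')$. Its \emph{value} is $\val_S(s_0)$. The finite paths from $s_0$, each with an edge to its one-step extensions, form a strategy of the same value which is a tree. We call it the \emph{unfolding} of $S$.

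\paragraph{Memory.}
A strategy has \emph{memory $<\mu$} if all the fibres $\pi^{-1}(v)$ have cardinality $<\mu$. In an $\eps$-game, an \emph{$\eps$-strategy over $M$} is a strategy with $V(S)\subseteq V(G)\times M$ and $\pi(v,m)=v$, whose $\eps$-edges do not change the state $m$. It is \emph{chromatic} if there is an \emph{update function} $\delta\colon M\times C\to M$ such that $m'=\delta(m,c)$ for all edges $(v,m)\re{c}(v',m')$ with $c\in C$.

A valuation has \emph{$\eps$-free memory $<\mu$} if, in each of its games, every strategy is matched by one with memory $<\mu$ and no larger value. It has \emph{$\eps$(-chromatic) memory $\le\mu$} if, in each of its $\eps$-games, every strategy is matched in the same sense by a (chromatic) $\eps$-strategy over some $M$ with $|M|\le\mu$. For objectives, this says that Eve wins with such a strategy whenever she wins. For valuations, see also Remark~\ref{rem:optimal}.

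\begin{rem}\label{rem:total}
An $\eps$-strategy may be assumed to have vertex set $V(G)\times M$. Indeed, add each missing vertex $(v,m)$, with an edge $(v,m)\re{c}(v',m')$ for every edge $v\re{c}v'$ of $G$. Here $m'=\delta(m,c)$ if the strategy is chromatic and $c\in C$, and $m'=m$ otherwise. The new vertices are unreachable from $s_0$, so the value is unchanged.
\end{rem}

\subsection{Monotonicity and universality}

A graph with a partial order on its vertices is \emph{monotone} if $u\ge v\re{c}v'\ge u'$ implies $u\re{c}u'$. In such a graph, values are nondecreasing along the order: if $u\ge v$, any path from $v$ can be started from $u$ instead. The graph is \emph{well-monotone} if its order is also well-founded. It has \emph{width} $<\mu$ (or $\le\mu$) if all its antichains have cardinality $<\mu$ (or $\le\mu$).

A monotone $C^\eps$-graph is \emph{$\eps$-separated over $M$} if the following two conditions hold:
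\begin{itemize}
\item $u\re{\eps}u'$ if and only if $u\ge u'$;
\item the vertices are split into (possibly empty) chains $(V_m)_{m\in M}$, and vertices of different chains are incomparable.
\end{itemize}
Its \emph{breadth} is $|M|$. It is \emph{chromatic} if for some $\delta\colon M\times C\to M$, every edge of colour $c\in C$ leaving $V_m$ ends in $V_{\delta(m,c)}$.

A graph $U$ is \emph{$(\kappa,\val)$-universal} if every tree $T$ of size $<\kappa$, with root $t_0$, has a morphism $\phi\colon T\to U$ with $\val_U(\phi(t_0))\le\val_T(t_0)$.

\section{Main characterisation results}

\subsection{Statement of the results}

The following are Theorems~3.1 and~3.2 of~\cite{CO25a}. The first is to be read either with or without all the words in parentheses.

\begin{thm}\label{thm:eps}
Consider the following properties of a valuation $\val$.
\begin{enumerate}
\item[\textup{(a)}] For each cardinal $\kappa$, some well-monotone, $\eps$-separated (and chromatic) graph of breadth $\le\mu$ is $(\kappa,\vale)$-universal.
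\item[\textup{(b)}] The valuation has $\eps$(-chromatic) memory $\le\mu$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. For objectives, \textup{(a)} and \textup{(b)} are equivalent.
\end{thm}

\begin{thm}\label{thm:free}
Suppose that for each cardinal $\kappa$, some well-monotone graph of width $<\mu$ is $(\kappa,\val)$-universal. Then $\val$ has $\eps$-free memory $<\mu$.
\end{thm}

\subsection{From structure to memory}

\begin{lem}[Folding]\label{lem:folding}
Let $(T,\pi,t_0)$ be a strategy in a game on $G$, and let $\phi\colon T\to U$ be a morphism into a well-monotone graph. There is a strategy $S$ of value at most $\val_U(\phi(t_0))$, with $V(S)\subseteq V(G)\times V(U)$, such that both coordinate maps are morphisms and each fibre $\{u\mid (v,u)\in V(S)\}$ is an antichain.
\end{lem}

\begin{proof}
The vertices of $S$ are the pairs $(v,u)$ with $u$ minimal in $\phi(\pi^{-1}(v))$. Put $(v,u)\re{c}(v',u')$ when both $v\re{c}v'$ in $G$ and $u\re{c}u'$ in $U$. The claims on coordinates and fibres hold by definition. By well-foundedness, for each $t\in V(T)$ we can fix $u_t\le\phi(t)$ with $(\pi(t),u_t)\in V(S)$.

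Let $(v,u)\in V(S)$, and write $(v,u)=(\pi(t),\phi(t))$. Each edge $t\re{c}t'$ gives $u\re{c}\phi(t')\ge u_{t'}$, and hence an edge $(v,u)\re{c}(\pi(t'),u_{t'})$ of $S$. So $S$ inherits from $T$ that every vertex has an outgoing edge and that Adam's moves lift. With initial vertex $(\pi(t_0),u_{t_0})$, it is a strategy of value at most $\val_U(u_{t_0})\le\val_U(\phi(t_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free} and of \textup{(a)}$\,\Rightarrow\,$\textup{(b)} in Theorem~\ref{thm:eps}]
Unfold a given strategy into a tree $T$. Map $T$ into a universal graph $U$ for some $\kappa>|V(T)|$, without increasing the value of the root, and apply Lemma~\ref{lem:folding}. The resulting strategy $S$ is no worse than $T$ and its fibres are antichains of $U$. This proves Theorem~\ref{thm:free}.

If $U$ is $\eps$-separated over $M$, a fibre meets each chain $V_m$ at most once. We may therefore rename $(v,u)$ as $(v,m)$, where $u\in V_m$. Since $(v,u)\mapsto u$ is a morphism, $\eps$-edges of $S$ preserve $m$, and an update function for $U$ is one for $S$.
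\end{proof}

\subsection{From memory to structure}

Let $H$ be a $C^\eps$-forest. For $t\in V(H)$, let $\hat t$ be the ancestor closest to the root from which $t$ is reached by $\eps$-edges only. So $\hat t=t$ if $t$ is a root or is entered by an edge with colour in $C$.

The \emph{contraction} $\hat H$ has the vertices $\hat t$, an $\eps$-loop at each of them, and an edge $\hat t\re{c}t'$ for each edge $t\re{c}t'$ of $H$ with $c\in C$. Apart from its loops, $\hat H$ is a forest in which leaves are allowed, with the same roots as $H$. The map $t\mapsto\hat t$ is a morphism $H\to\hat H$.

\begin{lem}\label{lem:contraction}
Every vertex $x$ of $\hat H$ satisfies $\vale_{\hat H}(x)\le\vale_H(x)$.
\end{lem}

\begin{proof}
Take an infinite path from $x$ in $\hat H$. Delete its loops, and replace each edge $\hat t\re{c}t'$ by the path of $H$ from $\hat t$ to $t'$. This gives a path from $x$ in $H$ with the same $C$-projection. If it is finite, continue it arbitrarily; extending the projection cannot decrease the value.
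\end{proof}

The heart of the proof is the following form of the structuration lemma.

\begin{lem}[Structuration]\label{lem:structuration}
Let $\val$ have $\eps$(-chromatic) memory $\le\mu$, let $F$ be the contraction of a $C^\eps$-forest, and let $r$ be one of its roots. By adding edges to $F$, one can obtain a well-monotone, $\eps$-separated (and chromatic) graph $U$ of breadth $\le\mu$ with $\vale_U(r)\le\vale_F(r)$.
\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of \textup{(b)}$\,\Rightarrow\,$\textup{(a)} in Theorem~\ref{thm:eps}, for an objective $W$]
We may assume that $\kappa$ is infinite. We may also assume $W\ne\emptyset$, since otherwise a single vertex with loops of all colours is universal.

Take the disjoint union of all $C^\eps$-trees whose vertex set is a subset of $\kappa$. Add a vertex $r$ with an $\eps$-edge to each root that satisfies $W^\eps$. There is such a root, that of a path labelled $\eps^\omega$. We obtain a forest $H$ in which the root $r$ satisfies $W^\eps$. Apply Lemma~\ref{lem:structuration} to $\hat H$ and $r$. By Lemma~\ref{lem:contraction}, $r$ satisfies $W^\eps$ in the resulting graph $U$.

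Every tree $T$ of size $<\kappa$ has a copy in $H$, and hence a morphism $T\to H\to\hat H\subseteq U$. If the root of $T$ satisfies $W^\eps$, it is sent to $r$. If not, its value is $\top$ and there is nothing to check.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structuration}]
\emph{The game.} Adam owns the vertices of $F$, and Eve owns a new vertex for each nonempty set $A\subseteq V(F)$. The edges are those of $F$, together with $x\re{\eps}A$ and $A\re{\eps}x$ for all $x\in A$. The initial vertex is $r$.

Eve can always send the token back to where it came from. Formally, this strategy is $F$ with an added detour $x\re{\eps}(A,x)\re{\eps}x$ for all $x\in A$, where $(A,x)$ lies above $A$. Since $F$ has $\eps$-loops, mapping $(A,x)$ to $x$ gives a morphism onto $F$, so the strategy has value at most $\vale_F(r)$. By hypothesis, there is a (chromatic) $\eps$-strategy $S$ over some $M$, with $|M|\le\mu$ and initial vertex $(r,m_0)$, such that
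\[
\vale_S(r,m_0)\le\vale_F(r).
\]
By Remark~\ref{rem:total}, we assume that $S$ is defined on all pairs of a vertex and a state.

\smallskip\noindent
\emph{The chains.} All edges of $F$ are moves of Adam, so they lift to $S$. Giving every root the state $m_0$ and proceeding downwards, we can therefore assign a state $\ell(x)\in M$ to each vertex of $F$ so that
\[
x\mapsto\bar x=(x,\ell(x))
\]
is a morphism $F\to S$. (The loops lift to loops, because $\eps$-edges preserve the state.) Let $V_m=\ell^{-1}(m)$.

\smallskip\noindent
\emph{The order.} Fix $m\in M$. For each nonempty $A\subseteq V_m$, choose an edge of $S$ leaving $(A,m)$. It has the form $(A,m)\re{\eps}(f(A),m)$ with $f(A)\in A$. Define by transfinite recursion
\[
A_\alpha=V_m\setminus\{x_\beta\mid\beta<\alpha\},\qquad x_\alpha=f(A_\alpha),
\]
for as long as $A_\alpha\neq\emptyset$. No vertex is listed twice, so the recursion stops, having listed all of $V_m$. Order $V_m$ by the indices, and make vertices of different $V_m$'s incomparable.

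If $x\ge y$ in $V_m$, say $y=x_\alpha$, then $x\in A_\alpha$ and Adam may move from $x$ to $A_\alpha$. Hence
\begin{equation}\label{eq:descend}
x\ge y\quad\Longrightarrow\quad \bar x\re{\eps}(A_\alpha,m)\re{\eps}\bar y\quad\text{in }S.
\end{equation}

\smallskip\noindent
\emph{The graph.} Let $U$ have the vertices of $F$, and an edge $x\re{c}x'$, for $c\in C^\eps$, whenever
\[
x\ge y\re{c}y'\ge x'\quad\text{for some edge $y\re{c}y'$ of $F$.}
\]
Then $U$ contains $F$ and is monotone. The $\eps$-edges of $F$ are exactly the loops, so $x\re{\eps}x'$ in $U$ if and only if $x\ge x'$. Each $V_m$ is well-ordered, so $U$ is well-monotone and $\eps$-separated over $M$. If $S$ has an update function $\delta$, then for $c\in C$ we get $\ell(x')=\ell(y')=\delta(\ell(y),c)=\delta(\ell(x),c)$, so $U$ is chromatic.

Finally, by~\eqref{eq:descend}, each edge $x\re{c}x'$ of $U$ gives a path
\[
\bar x\re{\eps}\cdot\re{\eps}\bar y\re{c}\bar y'\re{\eps}\cdot\re{\eps}\bar x'
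\]
in $S$. An infinite path from $r$ in $U$ thus gives an infinite path from $\bar r=(r,m_0)$ in $S$ with the same $C$-projection. Therefore $\vale_U(r)\le\vale_S(r,m_0)\le\vale_F(r)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:eps} and~\ref{thm:free}.

\subsection{Further results}

For finite bounds, the characterisation is often stated with antichains instead of chains. For completeness we derive this form too, following~\cite[Proposition~3.5]{CO25a}. We use Dilworth's theorem~\cite{Dil50}: a partial order, finite or not, whose antichains have at most $k\in\mathbb N$ elements is a disjoint union of $k$ chains.

\begin{cor}
Let $k\ge1$ be finite. An objective $W$ has $\eps$-memory $\le k$ if and only if, for each $\kappa$, some well-monotone $C$-graph of width $\le k$ is $(\kappa,W)$-universal.
\end{cor}

\begin{proof}
Suppose that $W$ has $\eps$-memory $\le k$, and take the graph given by Theorem~\ref{thm:eps}. Delete its $\eps$-edges, and keep only the vertices from which an infinite path remains. The result is well-monotone of width $\le k$. It still receives every morphism from a $C$-tree, and no value has increased.

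For the converse we may assume $W\ne\emptyset$. Split a universal graph $U$ of width $\le k$ into $k$ chains, and add an edge $u\re{\eps}u'$ whenever $u\ge u'$ in the same chain. Ordered by these edges, the new graph $U^\eps$ is well-monotone and $\eps$-separated of breadth $k$. By monotonicity of $U$, the $\eps$-edges of a path can be absorbed into the next edge with colour in $C$. So the $C$-projection of a path from $u$ in $U^\eps$ labels a finite or infinite path from $u$ in $U$. It follows that $u$ satisfies $W^\eps$ in $U^\eps$ if it satisfies $W$ in $U$.

Let $T$ be a $C^\eps$-tree of size $<\kappa$. Remove the loops of $\hat T$. To each leaf, reached by a word $p$, attach an infinite path with a label $w\in C^\omega$, chosen with $pw\in W$ if possible. This gives a $C$-tree $T'$ of size $<\kappa$. If the root of $T$ satisfies $W^\eps$, then so does that of $\hat T$ by Lemma~\ref{lem:contraction}. In that case $p\eps^\omega\in W^\eps$ for each leaf, so the root of $T'$ satisfies $W$. The morphism $T'\to U$ given by universality restricts to a morphism $\hat T\to U^\eps$, since $U^\eps$ has all $\eps$-loops. Composing with $T\to\hat T$ shows that $U^\eps$ is $(\kappa,W^\eps)$-universal, and Theorem~\ref{thm:eps} applies.
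\end{proof}

\begin{rem}[Optimal strategies]\label{rem:optimal}
Our definition of memory for valuations is the property established by the proofs in~\cite{CO25a}. It implies that small-memory strategies have the same infimum value as all strategies.

This infimum is a minimum when the universal graphs have no infinite antichain, in particular when $\mu$ is finite. To see this, take one tree strategy for each achievable value, and map them all into one universal graph, preserving the values of the roots. The images of the roots have finitely many minimal elements, and one of these has the least value. The corresponding strategy is optimal, and so is its folding.

In general a minimum cannot be required. Let $C=\mathbb N$ and $\val(w)=2^{-w_0}\in[0,1]$. Eve has no optimal strategy in the game where she owns a single vertex with loops of all colours. Yet (a) holds with $\mu=\aleph_0$. Take the graph on $\mathbb N\cup\{\infty\}$ with singleton chains, $\eps$-loops, and edges $n\re{c}0$ for $n\le c$. Given a tree, let $n$ be the least first letter of the $C$-projection of a path from the root, or $\infty$ if there is none. Send the vertices reached from the root by $\eps$-edges only to $n$, and all others to $0$.
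\end{rem}

\section{Conclusion}

An objective with $\eps$-memory at most $\mu$ has universal graphs of a simple shape: the contracted forest of all small trees, split into at most $\mu$ well-ordered chains and closed under monotonicity. The vertex set is that of the forest, with no product by the memory.

The proof also shows where each hypothesis enters. The memory bound is applied once, to the choice game. The forest shape lets us contract the $\eps$-edges and give each vertex a single state. The restriction to objectives serves only to gather below one root all the trees whose value has to be preserved.

\end{document}
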